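# Pairwise deliberation breaks the distortion-3 barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** In metric voting with pairwise deliberation, two voters can be asked which of two candidates has the smaller total distance to them. Munagala, Ye and Zhang gave a deterministic rule with distortion 3 in this model, proved a lower bound of 2, and asked to close the gap. Since 3 is also achievable from rankings alone, it was open whether deliberation in pairs improves the optimal deterministic distortion at all. We give a deterministic polynomial-time rule with distortion $(1+\sqrt{17})/2<2.562$ for any number of candidates. The rule can be run on samples of logarithmic size with an arbitrarily small loss. We also show that the optimal distortion for three candidates is exactly 2.

## 1. Introduction

### Model

A set $V$ of $n$ voters and a set of $m$ candidates lie in an unknown metric space with distance $d$. Distinct agents may share a location. The social cost of a candidate $a$ is
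$$\mathrm{SC}(a)=\frac1n\sum_{v\in V}d(v,a).$$

We use the averaging model of deliberation [4, 9]. For distinct candidates $a,b$, each unordered pair of voters $\{u,v\}$ *chooses* one of $a,b$ that minimizes $d(u,\cdot)+d(v,\cdot)$. Ties are broken arbitrarily. The case $u=v$ is the voter's own preference.

A rule sees only these choices. Its *distortion* is the supremum, over all instances, of the winner's social cost divided by the minimum social cost. This is the input model in which [9] proves its general lower bound and poses its open problem.

### Previous results

Without deliberation, the optimal deterministic distortion is 3. The lower bound is due to Anshelevich et al. [1], and the upper bound to Gkatzelis, Halpern and Shah [3]; see also [5]. For rules that see only pairwise vote counts, the optimum lies between $3.1828$ and $1+2\sqrt2$, by Lin and Wang [6], improving [2, 8].

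With deliberation, Goel, Goyal and Munagala [4] obtained distortion $3+\sqrt2$ using groups of two and $2.78$ using groups of three. Munagala, Ye and Zhang [9] obtained distortion **3** using groups of two, and showed that no choice of parameters improves their protocol. They also showed that every deterministic rule has distortion at least **2**, and that 2 is achievable for two candidates. To our knowledge, these are the best previous bounds for groups of two.

### New results

Let $\alpha=(1+\sqrt{17})/2\approx2.5616$.

**Theorem 1.** There is a deterministic polynomial-time rule using pairwise deliberation whose distortion, over all numbers of voters and candidates, is $\alpha$.

Thus pairwise deliberation is strictly more powerful than full rankings for deterministic rules. The bound is also below the bound of [4] for groups of three.

Like the rule of [9], ours has tournament form. It gives each ordered pair of candidates one of three labels, using only the choices between those two candidates. It then picks the winner from the labels.

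**Theorem 2.** Let $\varepsilon,\delta\in(0,1)$. Suppose the labels of each candidate pair are computed from $N=\lceil 5000\,\varepsilon^{-2}\ln(m^2/\delta)\rceil$ independent uniformly random voters. With probability at least $1-\delta$, the winner's social cost is at most $\alpha+\varepsilon$ times the optimum.

**Theorem 3.** Suppose that either

- (a) $m\le3$, or
- (b) the choices of every voter pair form a linear order, and these orders are single-peaked on a common axis.

Then some candidate has social cost at most twice the optimum in every metric consistent with the choices. In particular, the optimal deterministic distortion for three candidates is exactly 2.

Two limitations remain. For general $m$ we do not close the gap: the optimum lies in $[2,\alpha]$. Also, our rule may consult every disagreeing pair of voters in the electorate or sample, whereas the protocol of [9] consults only a matching.

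### Approach

Uncovered-set rules [1, 8, 9] compare the winner $a$ with the optimum $b$ through an intermediate candidate $c$. They must handle every kind of pairwise win in both positions of this path.

We split wins into two kinds. A *broad* win has many supporters and is useful as the second step. A *narrow* win rests on a minority with intense preferences and is useful as the first step. A combinatorial lemma gives a candidate for which each kind is needed only in its useful position.

Existence proofs that examine a cycle of failed comparisons appear in [2, 6]. Our distance-difference variables, and the sorting and block averaging in Lemma 8, follow [9]. The proof of Theorem 3 builds on the idea behind Plurality Veto [5].

## 2. The rule

Set
$$\lambda=\frac{\sqrt{17}-1}{4}\approx0.7808,\qquad \tau=\frac1{2(1+\lambda)}\approx0.2808 .$$
We will use the identities
$$\alpha=1+2\lambda,\qquad 2\lambda^2=2-\lambda,\qquad \tau=\lambda-\tfrac12,\qquad 1-2\tau=2\lambda\tau. \tag{1}$$
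For $F\subseteq V$, write $\Pr[F]=|F|/n$.

**Definition.** For distinct candidates $a,b$, a *witness for $a$ against $b$* is a pair of disjoint sets $F,G\subseteq V$ such that

1. $\{u,v\}$ chooses $a$ over $b$ for all $u\in F$ and $v\in V\setminus G$, and
2. $\Pr[F]>\tau+2\lambda\Pr[G]$.

We say that $a$ *beats* $b$ if a witness exists. No candidate beats itself. For each win, fix one witness. The win is *broad* if that witness has $\Pr[F]\ge1-2\tau$, and *narrow* otherwise.

A candidate $a$ is *safe against* $b\ne a$ if at least one of the following holds:

- **(S0)** $b$ does not beat $a$.
- **(S1)** For some candidate $c$: $c$ does not beat $a$, and $c$ beats $b$ broadly.
- **(S2)** For some candidate $c$: $a$ beats $c$ narrowly, and $b$ does not beat $c$.

Here $c$ may coincide with $a$ or $b$.

**Rule.** Output the first candidate, in a fixed order, that is safe against all others.

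The next lemma holds for any irreflexive relation "beats" and any labelling of its wins as broad or narrow.

**Lemma 4.** Some candidate is safe against all others.

*Proof.* Otherwise there is a cycle $c_0,\dots,c_{\ell-1}$, with $\ell\ge2$ and indices modulo $\ell$, in which no $c_i$ is safe against $c_{i+1}$. Since (S0) fails, $c_{i+1}$ beats $c_i$ for every $i$.

Let $k\in\{1,\dots,\ell-1\}$ be largest such that $c_{i+k}$ beats $c_i$ for some $i$, and fix this $i$. For every $j$, the candidate $c_{j+k+1}$ does not beat $c_j$. This follows from maximality if $k+1<\ell$, and from irreflexivity if $k+1=\ell$.

Suppose $c_{i+k}$ beats $c_i$ broadly. Since $c_{i+k}$ does not beat $c_{i-1}$, condition (S1) makes $c_{i-1}$ safe against $c_i$.

Suppose $c_{i+k}$ beats $c_i$ narrowly. Since $c_{i+k+1}$ does not beat $c_i$, condition (S2) makes $c_{i+k}$ safe against $c_{i+k+1}$.

Both cases contradict the choice of the cycle. ∎

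**Running time.** Condition 1 says that $u\in F$ implies $v\in G$ whenever $\{u,v\}$ chooses $b$. Ignoring disjointness, maximizing $|F|-2\lambda|G|$ under these implications is a maximum-weight closure problem. One minimum-cut computation solves it.

Now replace $(F,G)$ by $(F\setminus G,\,G\setminus F)$. The objective does not decrease, because $2\lambda>1$. Condition 1 is preserved: the only new pairs to check have $u\in F\setminus G$ and $v\in F\cap G$, and the old condition covers these with $u$ and $v$ exchanged. So a witness can be found in polynomial time whenever one exists. Given the labels, a safe candidate is found in $O(m^3)$ time.

## 3. What the labels say about distances

Represent the voters by subintervals of $[0,1]$ of equal length. Functions on voters become step functions, and $\Pr$ and $\mathbb E$ refer to Lebesgue measure. We ignore finite sets of points.

We use two properties of a step function $X$:

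- $\mathsf H$: for all $\theta\ge0$, $\ \Pr[X>\theta]\le\tau+2\lambda\Pr[X<-\theta]$.
- $\mathsf W(f,g)$: for some $t\ge0$, $\ \Pr[X\le-t]\ge f$ and $\Pr[X>t]\le g$.

**Lemma 5.** Let $X(v)=d(v,a)-d(v,b)$.

1. If $b$ does not beat $a$, then $X$ satisfies $\mathsf H$.
2. If $a$ beats $b$ broadly, then $X$ satisfies $\mathsf W(1-2\tau,\tau)$.
3. If $a$ beats $b$ narrowly, then $X$ satisfies $\mathsf W(\tau+2\lambda\tau s,\ \tau s)$ for some $s\in[0,2/5]$.

*Proof.* Part 1 is trivial if $a=b$. Otherwise, let $F=\{X>\theta\}$ and $G=\{X<-\theta\}$. These sets are disjoint. If $u\in F$ and $v\notin G$, then $X(u)+X(v)>0$, so the pair chooses $b$. Since $(F,G)$ is not a witness for $b$ against $a$, condition 2 fails. This is $\mathsf H$.

For parts 2 and 3, let $(F,G)$ be the fixed witness, with masses $f$ and $g$. Let $u$ maximize $X$ on $F$, and put $t=-X(u)$. The pair $\{u,u\}$ chooses $a$, so $t\ge0$. For $v\notin G$ the pair $\{u,v\}$ chooses $a$, so $X(v)\le t$. Hence $\mathsf W(f,g)$ holds.

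Disjointness gives $1-g\ge f>\tau+2\lambda g$. Therefore $g<(1-\tau)/(1+2\lambda)=\tau$, which proves part 2.

For a narrow win, put $s=g/\tau$. Then $\tau+2\lambda\tau s<f<1-2\tau=2\lambda\tau$, so $s<1-1/(2\lambda)<2/5$. This proves part 3. ∎

For $s\in[0,2/5]$, split $[0,1]$ into consecutive intervals $I_1,\dots,I_5$ of lengths $\tau w_1,\dots,\tau w_5$, where
$$(w_1,\dots,w_5)=\bigl(1,\ 2\lambda s,\ 2\lambda(1-s),\ 1-s,\ s\bigr). \tag{2}$$
The lengths sum to $\tau(2+2\lambda)=1$. Write $X_i$ for the average of $X$ on $I_i$. When $s=0$, we omit the empty intervals $I_2,I_5$ and all statements about them.

**Lemma 6.** If $X$ is nonincreasing and satisfies $\mathsf H$, then $X_2+X_5\le0$ and $X_3+X_4\le0$.

*Proof.* Take $r\in(0,\tau)$ such that $X$ is locally constant at both $\tau+2\lambda r$ and $1-r$. This excludes finitely many $r$. Put $p=X(\tau+2\lambda r)$ and $q=X(1-r)$. Since $\tau+2\lambda r<1-r$, we have $p\ge q$.

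Suppose $p+q>0$. Then $\theta=\max(0,-q)$ satisfies $\theta<p$ and $-\theta\le q$. It follows that
$$\Pr[X>\theta]>\tau+2\lambda r\quad\text{and}\quad \Pr[X<-\theta]\le r,$$
contradicting $\mathsf H$. Thus $X(\tau+2\lambda r)+X(1-r)\le0$. Averaging over $r\in(0,\tau s)$ and over $r\in(\tau s,\tau)$ gives the two claims. ∎

## 4. Proof of Theorem 1

Call a triple $(x,y,R)$ of step functions *admissible* if there are constants $L,M,D$ such that, pointwise,
$$x\le L\le x+2y+R,\qquad y\le M\le y+R,\qquad x+y\le D\le x+y+R. \tag{3}$$
In particular, $R\ge0$.

For any candidates $a,c,b$, the functions
$$x=d(\cdot,a)-d(\cdot,c),\qquad y=d(\cdot,c)-d(\cdot,b),\qquad R=2d(\cdot,b) \tag{4}$$
form an admissible triple. Indeed, with $L=d(a,c)$, $M=d(c,b)$ and $D=d(a,b)$, all six inequalities in (3) are triangle inequalities. For this triple, $\mathrm{SC}(a)\le\alpha\,\mathrm{SC}(b)$ is equivalent to
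$$\mathbb E[x+y]\le\lambda\,\mathbb E[R]. \tag{5}$$

### A broad win as the second step

**Lemma 7.** Let $(x,y,R)$ be admissible. If $x$ satisfies $\mathsf H$ and $y$ satisfies $\mathsf W(1-2\tau,\tau)$, then (5) holds.

*Proof.* We reweight the voters twice. If $h\le K\le h+R$ for a constant $K$, and $\mu,\omega$ are probability densities, then
$$\mathbb E[\mu h]-\mathbb E[\omega h]=\mathbb E[(\omega-\mu)(K-h)]\le\mathbb E[(\omega-\mu)^+R]. \tag{6}$$
By (3), this applies to $h=x+y$ and to $h=y$.

*The first density.* Reorder the voters so that $x$ is nonincreasing, and let $T=[0,\tau]$. Define the probability density
$$\mu=\begin{cases}0&\text{on }T,\\[2pt] \dfrac1{2(1-2\tau)}=\dfrac{1+\lambda}{2\lambda}&\text{on }(\tau,1-\tau],\\[8pt] \dfrac1{2\tau}=1+\lambda&\text{on }(1-\tau,1].\end{cases}$$
Lemma 6 with $s=0$ gives $\mathbb E[\mu x]\le0$. Outside $T$ we have $1\le\mu\le1+\lambda$.

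*The second density.* By the hypothesis on $y$, there are $t\ge0$ and disjoint sets $F,J$, of measures $1-2\tau$ and $\tau$, with $y\le-t$ on $F$ and $y\le t$ on $J$. Let $\kappa$ equal $\lambda$ on $T$ and $1+\lambda$ elsewhere. By (1),
$$\int_F\kappa\ge(1+\lambda)(1-2\tau)-\tau=\tfrac12,\qquad \int_{F\cup J}\kappa\ge(1+\lambda)(1-\tau)-\tau=1 .$$
Filling $F$ first and then $J$, we obtain a probability density $\omega\le\kappa$, supported on $F\cup J$, with $\int_F\omega\ge\frac12$. Hence $\mathbb E[\omega y]\le0$.

Applying (6) twice gives
$$\begin{aligned}\mathbb E[x+y]&\le\mathbb E[\mu(x+y)]+\mathbb E[(\mu-1)^+R]\\&\le\mathbb E[\mu y]+\mathbb E[(\mu-1)^+R]\\&\le\mathbb E[\omega y]+\mathbb E\bigl[\bigl((\omega-\mu)^++(\mu-1)^+\bigr)R\bigr].\end{aligned}$$
On $T$, the coefficient of $R$ is $\omega\le\lambda$. Outside $T$, it is $\max(\omega,\mu)-1\le\lambda$. This proves (5). ∎

### A narrow win as the first step

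**Lemma 8.** Let $(x,y,R)$ be admissible and $s\in[0,2/5]$. If $x$ satisfies $\mathsf W(\tau+2\lambda\tau s,\ \tau s)$ and $y$ satisfies $\mathsf H$, then (5) holds.

*Proof.* **Step 1: sorting.** We show that we may assume $x$ is nondecreasing and $y$ is nonincreasing.

The three lower bounds on $R$ in (3) say exactly that
$$R\ge\rho(x,y):=M-y+(\phi(y)-x)^+,\qquad\text{where }\phi(y)=\max(D,L-y)-M .$$
Let $\tilde x$ be the nondecreasing rearrangement of $x$, and $\tilde y$ the nonincreasing rearrangement of $y$. Since $\phi$ is nonincreasing, $\phi(\tilde y)$ is nondecreasing. Therefore
$$\begin{aligned}\mathbb E(\phi(y)-x)^+&=\int_{\mathbb R}\Pr[x\le\theta<\phi(y)]\,d\theta\\&\ge\int_{\mathbb R}\bigl(\Pr[\phi(y)>\theta]-\Pr[x>\theta]\bigr)^+d\theta=\mathbb E(\phi(\tilde y)-\tilde x)^+ .\end{aligned}$$
The last equality holds because upper level sets of nondecreasing functions are nested. So $\tilde R=\rho(\tilde x,\tilde y)$ satisfies $\mathbb E\tilde R\le\mathbb ER$.

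Clearly $\tilde x\le L$ and $\tilde y\le M$. Let $r\in(0,1)$ be a point where both rearrangements are locally constant. The sets $\{x\ge\tilde x(r)\}$ and $\{y\ge\tilde y(r)\}$ have measures greater than $1-r$ and $r$, so they intersect. Hence $\tilde x(r)+\tilde y(r)\le D$.

Thus $(\tilde x,\tilde y,\tilde R)$ is admissible and satisfies the hypotheses. It suffices to prove (5) for this triple, and we drop the tildes.

**Step 2: five blocks.** Take averages over the intervals defined by (2). The hypothesis on $x$ and Lemma 6 give, for some $t\ge0$,
$$x_1,x_2\le-t,\qquad x_3,x_4\le t,\qquad y_2+y_5\le0,\qquad y_3+y_4\le0. \tag{7}$$
By (3), we have $D\ge x_3+y_3$, $M\ge y_1$ and $L\ge x_5$. Substituting these in the lower bounds on $R$ gives the following inequalities, listed with the multipliers we will use.

| Inequality | Multiplier |
|---|---|
| $R_1\ge x_3+y_3-x_1-y_1$ | $\lambda(1-2s)$ |
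| $R_2\ge y_1-y_2$ | $(1-\lambda)s$ |
| $R_3\ge y_1-y_3$ | $1-\lambda s$ |
| $R_4\ge y_1-y_4$ | $\lambda-(1+\lambda)s$ |
| $R_4\ge x_5-x_4-2y_4$ | $s$ |
| $R_5\ge y_1-y_5$ | $\lambda s$ |

All multipliers are nonnegative, since $s\le2/5$ and $2/3<\lambda<1$. If $s=0$, every row involving an empty block has multiplier zero.

The total multiplier on $R_i$ is at most $\lambda w_i$. This is immediate for $i=1,4,5$. For $i=2,3$, the identity $2\lambda^2=2-\lambda$ gives
$$\lambda w_2-(1-\lambda)s=s\ge0,\qquad \lambda w_3-(1-\lambda s)=(1-\lambda)(1-2s)\ge0 .$$
Since $R_i\ge0$, the quantity $\lambda\sum_i w_iR_i$ is at least the weighted sum of the right-hand sides in the table. When we subtract that sum from $\sum_i w_i(x_i+y_i)$, the terms in $x_5$ and $y_1$ cancel, leaving
$$\begin{aligned}\sum_i w_i(x_i+y_i-\lambda R_i)\le{}&(1+\lambda-2\lambda s)\,x_1+2\lambda s\,x_2+\lambda x_3+x_4\\&+(1+\lambda)s\,(y_2+y_5)+(1+\lambda-\lambda s)(y_3+y_4).\end{aligned}$$
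By (7), the terms in $x$ total at most $-(1+\lambda)t+(1+\lambda)t=0$, and the terms in $y$ are nonpositive. The left side equals $(\mathbb E[x+y]-\lambda\mathbb ER)/\tau$, so (5) follows. ∎

### Completing the proof

Let $a$ be the winner, which exists by Lemma 4, and let $b\ne a$. Use the triple (4) together with Lemma 5.

- If (S0) holds, take $c=a$. Then $y$ satisfies $\mathsf H$, and $x\equiv0$ satisfies $\mathsf W(\tau,0)$. Apply Lemma 8 with $s=0$.
- If (S1) holds, apply Lemma 7.
- If (S2) holds, apply Lemma 8.

In every case $\mathrm{SC}(a)\le\alpha\,\mathrm{SC}(b)$.

The bound is tight for this rule. Take two candidates at distance 1. Place a fraction $p>\tau$ of the voters at $a$ and the rest at $b$, and let all mixed pairs choose $a$. Then $a$ beats $b$, with $F$ the voters at $a$ and $G=\emptyset$.

A witness for $b$ would need $G$ to contain all voters at $a$. But the proof of Lemma 5 shows that every witness has $\Pr[G]<\tau$. So $b$ does not beat $a$, and only $a$ is safe. The cost ratio $(1-p)/p$ tends to $(1-\tau)/\tau=\alpha$ as $p\downarrow\tau$. ∎

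## 5. Sampling: proof of Theorem 2

For each candidate pair, treat the $N$ draws as the electorate when computing its labels. Lemma 4 still gives a winner $a$.

Put $\eta=\varepsilon/100$. The Dvoretzky–Kiefer–Wolfowitz inequality [7] states that the empirical distribution function of $N$ independent samples is uniformly within $\eta$ of the true one, except with probability at most $2e^{-2N\eta^2}$. By a union bound, with probability at least $1-\delta$ this holds for the distance difference of every candidate pair. Assume this event.

Let $X$ be the distance difference of two candidates at distance $K$, so that $|X|\le K$. Let $\hat X$ have its empirical distribution. Form $X'$ by lowering $X$ to $-K$ on a set of measure $\eta$ where $X$ is largest. Then $X'\le X$ and $\mathbb E[X-X']\le2\eta K$. For $\theta\ge-K$,
$$\Pr[X'>\theta]=(\Pr[X>\theta]-\eta)^+\le\Pr[\hat X>\theta].$$
So $X'$ is stochastically dominated by $\hat X$. It therefore inherits each property $\mathsf H$ or $\mathsf W(f,g)$ that $\hat X$ has.

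Fix $b\ne a$, choose $c$ as in the proof of Theorem 1, and take the population triple (4). Form $x',y'$ as above, and set
$$R'=R+(x-x')+2(y-y').$$
The triple $(x',y',R')$ satisfies (3) with the same constants. By Lemma 5 applied to the samples, it satisfies the hypotheses of Lemma 7 or Lemma 8. Hence $\mathbb E[x'+y']\le\lambda\mathbb ER'$, which gives
$$\mathrm{SC}(a)\le\alpha\,\mathrm{SC}(b)+2\eta\bigl((1+\lambda)L+(1+2\lambda)M\bigr)\le\alpha\,\mathrm{SC}(b)+\eta(4L+6M). \tag{8}$$

It remains to bound $L$ and $M$. The empirical variable $\hat y$ satisfies $\mathsf H$ or $\mathsf W(1-2\tau,\tau)$. Either property implies $\Pr[\hat y\le0]\ge\tau$; for $\mathsf H$, take $\theta=0$ and use $1-\tau=(1+2\lambda)\tau$. Thus $\Pr[y\le0]\ge\tau-\eta>1/4$.

Every voter with $y\le0$ has $R\ge M$, so $M\le8\,\mathrm{SC}(b)$. Also $L\le D+M\le\mathrm{SC}(a)+\mathrm{SC}(b)+M$. Substituting in (8),
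$$(1-4\eta)\,\mathrm{SC}(a)\le(\alpha+84\eta)\,\mathrm{SC}(b).$$
Finally, since $\eta\le1/100$,
$$\frac{\alpha+84\eta}{1-4\eta}=\alpha+\eta\,\frac{84+4\alpha}{1-4\eta}\le\alpha+100\eta=\alpha+\varepsilon .$$
∎

## 6. Distortion 2: proof of Theorem 3

Suppose no such candidate exists. Then each candidate $e$ has a rival $\sigma e\ne e$ and a consistent metric $d_e$ in which $\mathrm{SC}(e)>2\,\mathrm{SC}(\sigma e)$. Discard all candidates outside one cycle of $\sigma$. Define
$$h_e(v,z)=d_e(v,z)-d_e(v,\sigma e),\qquad p_e(v)=h_e(v,e),\qquad R_e(v)=2d_e(v,\sigma e).$$
Our assumption says that
$$\mathbb E\,p_e>\tfrac12\,\mathbb E\,R_e\quad\text{for every }e. \tag{9}$$

**Orders.** Give each voter pair $\{u,v\}$ a linear order $\succeq_{uv}$ on the candidates such that $z\succeq_{uv}z'$ implies
$$d_e(u,z)+d_e(v,z)\le d_e(u,z')+d_e(v,z')\quad\text{for all }e.$$
Such an order exists: the displayed relation is transitive, and it is complete because every $d_e$ is consistent with the pair's choices. In case (b), use the reported single-peaked order. Write $\succeq_u$ for $\succeq_{uu}$, and $\mathrm{top}(u,v)$ for the best candidate in $\succeq_{uv}$.

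The triangle inequality gives $h_e(w,z)\le d_e(z,\sigma e)\le h_e(v,z)+R_e(v)$. This yields three facts, for all voters $u,v,w$ and candidates $z$:

- **(F0)** If $e\succeq_{uw}\sigma e$, then $p_e(u)+p_e(w)\le0$.
- **(F1)** If $e\succeq_{uw}z\succeq_{uv}\sigma e$, then $p_e(u)+p_e(w)\le h_e(u,z)+h_e(v,z)+R_e(v)\le R_e(v)$.
- **(F2)** If $e\succeq_w z\succeq_v\sigma e$, then $p_e(w)\le h_e(v,z)+R_e(v)\le R_e(v)$.

A *packet* $(\pi,v)$ consists of a probability distribution $\pi$ on voters and a voter $v$. It is *good for $e$* if $\mathbb E_\pi\,p_e\le R_e(v)/2$.

**Claim.** Let $U,T\subseteq V$ be nonempty, and let $S=\{\mathrm{top}(u,v):u\in U,\ v\in T\}$. Some packet with $\pi$ supported on $U$ and $v\in T$ is good for every $e\in S$.

*Proof.* Let $S_u=\{\mathrm{top}(u,v):v\in T\}$.

*Case 1: for some $u,w\in U$, the $\succeq_{uw}$-worst member of $S$ lies in $S_u\cup S_w$.* By symmetry, write this member as $z=\mathrm{top}(u,v)$ with $v\in T$. Then (F1) applies to every $e\in S$. Let $\pi$ put mass $\frac12$ on each of $u$ and $w$.

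Under hypothesis (b), Case 1 always holds. Choose $u,w$ so that $S_u\cup S_w$ contains the leftmost and rightmost members of $S$. One of these two is worst in $S$ for any single-peaked order.

*Case 2: otherwise.* Now hypothesis (a) holds, and $S_u\cup S_w\ne S$ for all $u,w\in U$. This forces $|S|=3$, with every $S_u$ a singleton.

Fix any $v\in T$. Name the candidates so that $b$ is best in $\succeq_v$, and $\sigma a=b$, $\sigma b=c$, $\sigma c=a$. For each $e$, pick $u_e\in U$ with $S_{u_e}=\{e\}$, so that $\mathrm{top}(u_e,v)=e$. Because Case 1 fails, for $e\ne e'$ the pair $\{u_e,u_{e'}\}$ ranks the third candidate last.

If $b\succeq_{u_a}c$, let $\pi$ be uniform on $\{u_a,u_c\}$. The packet is good for all three candidates:

- For $a$: $p_a(u_a)+p_a(u_c)\le0$ by (F0).
- For $b$: $p_b(u_a)\le0$ by (F0), and $p_b(u_c)\le R_b(v)$ by (F2) with $z=b$.
- For $c$: $p_c(u_c)+p_c(u_a)\le R_c(v)$ by (F1) with $u=u_c$ and $z=c$.

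If instead $c\succeq_{u_a}b$, let $\pi$ give $u_a,u_b,u_c$ the masses $\frac12,\frac14,\frac14$. We need $2p_e(u_a)+p_e(u_b)+p_e(u_c)\le2R_e(v)$ for each $e$:

- For $a$: $p_a(u_a)+p_a(u_c)\le0$ by (F0), and $p_a(u_a)+p_a(u_b)\le R_a(v)$ by (F1) with $u=u_a$ and $z=a$.
- For $b$: $p_b(u_a)+p_b(u_b)\le0$ by (F0), and both $p_b(u_a)$ and $p_b(u_c)$ are at most $R_b(v)$ by (F2) with $z=b$.
- For $c$: $p_c(u_b)+p_c(u_c)\le0$ by (F0), and $p_c(u_a)\le R_c(v)$ by (F2) with $z=b$.

This proves the claim. ∎

Now start with two copies of the uniform measure on $V$, and let $U,T$ denote their current supports. Take a packet $(\pi,v)$ from the claim. Subtract $\gamma\pi$ from the first measure, and mass $\gamma$ at $v$ from the second, with $\gamma$ as large as nonnegativity allows. Repeat.

The two total masses stay equal, and each step shrinks a support. So both measures vanish after finitely many steps. The set $S$ can only shrink during this process. Hence, for any $e$ in the last set $S$, every packet used is good for $e$. Summing the packet inequalities with their weights $\gamma$ gives $\mathbb E\,p_e\le\frac12\mathbb E\,R_e$, contradicting (9). This proves the upper bound.

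The matching lower bound is from [9]; we recall it for completeness. Put $a$ at $-1$ and $b$ at $1$ on a line, with one voter at $b$. Two further voters prefer $a$, individually and jointly, and every mixed pair chooses $b$. These choices are consistent with both further voters being at $-1$, where $\mathrm{SC}(b)=2\,\mathrm{SC}(a)$. They are also consistent with both being at $0$, where $\mathrm{SC}(a)=2\,\mathrm{SC}(b)$. Adding a distant third candidate gives the lower bound of 2 for $m=3$. ∎
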